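\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{ass}[prop]{Assumption}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\divi}{div}

\title[Optimal weak boundedness for large Seshadri constants]{Optimal weak boundedness of Fano varieties with large Seshadri constants, and the borderline case}
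\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of any characteristic, we find for every $n\ge2$ and every $\epsilon\in(0,2]$ the largest anticanonical volume of a Fano $n$-fold with $\epsilon(-K_X,x)\ge n-1+\epsilon$, and the varieties that attain it. For $\epsilon=0$ the volume is unbounded. In this case we show that the varieties of volume greater than $20n^{n+1}$ are birational to $C\times\bP^{n-1}$ with $g(C)\le1$, that the whole class is birationally bounded, and that its $\delta$-lc members have volume at most $20n^{n+1}/\delta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies how the positivity of $-K_X$ at a single point restricts the volume and the birational type of $X$. We measure this positivity by jets.

\begin{defn}
Let $L$ be a Weil divisor on a normal projective variety $X$ and let $x\in X$ be a smooth point. Let $s(L,x)$ be the largest $s\ge-1$ for which the global sections of $L$ generate all $s$-jets at $x$. The \emph{moving Seshadri constant} of $L$ at $x$ is
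\[\epsilon_m(L,x)=\limsup_{j\to\infty}\frac{s(jL,x)}{j}.\]
\end{defn}

For ample $\bQ$-Cartier $L$ this is the usual Seshadri constant $\epsilon(L,x)$ \cite{Dem,MS}. We call $X$ \emph{Fano} if $-K_X$ is $\bQ$-Cartier and ample, whatever its singularities. Following work of Bauer--Szemberg \cite{BS}, Liu--Zhuang \cite{LZ} and Murayama \cite{Mur} on characterizations of $\bP^n$, Zhuang proved the following.

\begin{thm}[\cite{Z18,Z17,Z22}]\label{thm:known}
Let $X$ be a Fano variety of dimension $n$ over an algebraically closed field, let $x\in X$ be a smooth point, and let $\epsilon>0$.
\begin{enumerate}
\item In any characteristic, $\epsilon(-K_X,x)>n$ forces $X\cong\bP^n$.
\item In characteristic zero, $\epsilon(-K_X,x)>n-1+\epsilon$ implies $\vol(-K_X)=O(n^{2n}/\epsilon^n)$.
\item In characteristic zero, those $X$ with $\epsilon(-K_X,x)\ge n-1$ are birationally bounded.
\item In characteristic $p>5$, the threefolds with $\epsilon(-K_X,x)>2+\epsilon$ are weakly bounded, meaning that $\vol(-K_X)$ is bounded. They are also birationally bounded.
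\end{enumerate}
\end{thm}

Part (4) is the main result of \cite{Z17}, where it is suggested that (2) and (3) should persist in positive characteristic. We prove both in all dimensions and characteristics, in forms that improve on them in characteristic zero as well. From now on $X$ is a normal projective variety of dimension $n\ge2$ over an arbitrary algebraically closed field $k$. Our first theorem gives the exact maximum of the volume for each $\epsilon$, which turns out to be a step function of $\epsilon$.

\begin{thm}\label{thm:exact}
Let $0<\epsilon\le2$ and $d=\lfloor2/\epsilon\rfloor$. If $\epsilon_m(-K_X,x)\ge n-1+\epsilon$ at some smooth point $x$, then
\[\vol(-K_X)\le\max\Big\{(n+1)^n,\ d\Big(n-1+\frac2d\Big)^n\Big\}.\]
The bound is attained for every $n$ and $\epsilon$. A Fano variety that attains it is isomorphic to $\bP^n$ or to $\bP(1,1,d,\dots,d)$.
\end{thm}

For example, the bound is $(n+1)^n$ for all $\epsilon>2/5$. For $0<\epsilon<2$, the best constant in Theorem \ref{thm:known}(4) is $\max\{64,\,8(d+1)^3/d^2\}$ with $d=\lceil2/\epsilon\rceil-1$.

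Weak boundedness fails when $\epsilon=0$. The next two theorems show that it fails only for two kinds of birational type, and only when the singularities become arbitrarily bad.

\begin{thm}\label{thm:structure}
Assume that $\epsilon_m(-K_X,x)\ge n-1$ at some smooth point $x$ and that $\vol(-K_X)>20n^{n+1}$. Then $X$ is birational to $C\times\bP^{n-1}$ for a smooth curve $C$ of genus at most one. If moreover $\epsilon_m(-K_X,x)>n-1$, then $X$ is rational.
\end{thm}

\begin{thm}\label{thm:lc}
Let $0<\delta\le1$ and let $X$ be a $\delta$-lc Fano variety with $\epsilon(-K_X,x)\ge n-1$ at some smooth point $x$. Then $\vol(-K_X)\le20n^{n+1}/\delta$.
\end{thm}

\begin{cor}\label{cor:bir}
If $\epsilon_m(-K_X,x)\ge n-1$ at some smooth point $x$, then $X$ is birational to a hypersurface in $\bP^{n+1}$ of degree at most $20n^{n+1}(6n+4)^n$. In particular, these varieties are birationally bounded.
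\end{cor}

Both genera occur in Theorem \ref{thm:structure}, and Theorem \ref{thm:lc} is optimal in $n$ and $\delta$ simultaneously, up to an absolute constant (Example \ref{ex:sharp}). We do not claim that the number $20$ is optimal. Some hypothesis on the volume is needed in Theorem \ref{thm:structure}, as the smooth complex cubic threefold shows. We do not know whether its last assertion holds without one.

Over $\mathbb C$, Zhuang \cite{Z18} showed that a Fano variety with $\epsilon(-K_X,x)\ge n-1$ is birational either to a canonical Fano variety or to the product of $\bP^{n-1}$ with an elliptic curve. Theorem \ref{thm:known}(3) then follows from Birkar's boundedness theorem \cite{Bir}. With no hypothesis on Seshadri constants, the volume of a complex $\delta$-lc Fano variety is $O_n(\delta^{-(2^n-n-1)})$, and this exponent is sharp \cite{BDY}. For boundedness of threefolds in large characteristic, see \cite{Jia} and the work of J.~Liu credited there.

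Our proofs use the Okounkov body $\Delta$ of $-K_X$ in place of the minimal model program. The Frobenius trace turns interior lattice points of Okounkov bodies into sections of adjoint divisors. This forces an integrality condition on the tangent hyperplanes of $\Delta$, which accounts for the floor function in Theorem \ref{thm:exact}. When the volume is large, the same condition makes $\Delta$ close to a long thin simplex. The sections near its tip then define the map to $C\times\bP^{n-1}$ and detect a divisor of small log discrepancy.

Several ingredients have precedents. The trace map is combined with Seshadri constants in \cite{MS,Z17}, and with initial terms in \cite{Knu}. Simplices in Okounkov bodies are related to jets in \cite{KL}. Lemma \ref{lem:tangent} is a variant of Thurston's theorem on integer-valued norms \cite{Thu}, and Steinert \cite{Ste} proved an integrality statement of this kind for flag varieties. Lemma \ref{lem:general} is a Wronskian argument as in \cite{SV}; finer results in characteristic zero appear in \cite{FL}.

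Section \ref{sec:prelim} develops the facts we need about Okounkov bodies. Section \ref{sec:fixed} proves Theorem \ref{thm:exact}. Section \ref{sec:large} describes the varieties of large volume. Section \ref{sec:lc} studies their singularities and concludes the remaining proofs.

\section{Preliminary}\label{sec:prelim}

\subsection{Notation and conventions}

Divisors are Weil divisors with integer coefficients unless stated otherwise. We write $H^0(D)=H^0(X,\cO_X(D))$ and $R_m=H^0(-mK_X)$. A divisor $L$ is \emph{big} if $\vol(L)=\limsup n!\,h^0(mL)/m^n$ is positive; see \cite{FKL}. By Kodaira's lemma, we then have $H^0(mL+G)\ne0$ for any divisor $G$ and all $m\gg0$. Hence every rational function is a ratio of two sections of some $mL$. We write $A(H)$ for the log discrepancy of a prime divisor $H$ over a $\bQ$-Gorenstein $X$, and call $X$ \emph{$\delta$-lc} if $A(H)\ge\delta$ for all $H$. A product of spaces of sections means the span of the products.

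For $u=(u_1,u')\in\bR\times\bR^{n-1}$, the symbols $|u|$ and $|u'|$ denote the sums of the coordinates. The standard basis is $e_1,\dots,e_n$. We put $\one=(1,\dots,1)$ and $\Sigma=\{u\ge0:|u|\le1\}$. Let $\Vol$ be $n!$ times Lebesgue measure. Thus for $y_i>0$ the simplex $\{u\ge0:\langle y,u\rangle\le\lambda\}$ has volume $\lambda^n/\prod y_i$. For $y_i\in[0,1]$ we have
\begin{equation}\label{eq:prod}
\prod y_i\ge1-\sum(1-y_i),
\end{equation}
with equality if and only if at most one $y_i$ differs from $1$.

\subsection{Okounkov bodies and the Frobenius trace}

Fix a smooth point $x\in X$, regular parameters $z_1,\dots,z_n$ at $x$, and a monomial order $\prec$. For a nonzero section $\phi$ of a divisor, trivialized near $x$, let $\nu(\phi)\in\bN^n$ be the smallest exponent in its Taylor series. This also defines a valuation on $k(X)$. For a finite-dimensional space $W$ of sections, the set $\nu(W)$ of values of nonzero elements has cardinality $\dim W$. The Okounkov body $\Delta(L)$ of a big divisor is the closure of $\bigcup_{m>0}\frac1m\nu(H^0(mL))$.

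By Kodaira's lemma the semigroup of pairs $(m,\nu(\phi))$ generates $\bZ^{n+1}$. So Khovanskii's theorem on semigroups gives the following; see \cite[\S2.1]{LM} and \cite[\S1]{KK}.

\begin{lem}\label{lem:okounkov}
Let $L$ be big. Then $\Delta(L)$ is a convex body, $\Delta(mL)=m\Delta(L)$, and $\Vol\Delta(L)=\lim n!\,h^0(mL)/m^n$. Given a compact set $B\subseteq\Int\Delta(L)$, there are finitely many sections of multiples of $L$ with the following property: for all $m\gg0$, every point of $mB\cap\bZ^n$ is the value of a monomial in these sections that lies in $H^0(mL)$.
\end{lem}

We always write $\Delta=\Delta(-K_X)$. We use three kinds of order. The \emph{lexicographic} order compares $u_1$, then $u_2$, and so on. A \emph{graded} order compares $|u|$ first. A \emph{mixed} order compares $u_1$ first and $|u'|$ second. If $\epsilon_m(-K_X,x)\ge s>0$, then $-K_X$ is big, and sections with monomial jets show that
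\begin{equation}\label{eq:jets}
s\Sigma\subseteq\Delta\ \text{ for a graded order},\qquad se_2,\dots,se_n\in\Delta\ \text{ for a mixed order}.
\end{equation}

\begin{prop}\label{prop:adjoint}
Let $L$ be big and $b\in\bZ^n\cap\Int\Delta(L)$. Then $b-\one\in\nu(H^0(K_X+L))$.
\end{prop}

\begin{proof}
Choose $0\ne\psi\in H^0(K_X+m_0L)$. As the integer $q$ grows, the point $(qb-\one-\nu(\psi))/(q-m_0)$ tends to $b$. By Lemma \ref{lem:okounkov}, for every $q\gg0$ there is $\phi_q\in H^0(K_X+qL)$ with $\nu(\phi_q)=qb-\one$. Each $\phi_q$ is a monomial in $\psi$ and finitely many other sections, which do not depend on $q$.

Suppose that $\operatorname{char}k=p>0$, and let $q$ be a large power of $p$. On the smooth locus of $X$, twist the trace of the $q$-th power Frobenius by $L$. Since $X$ is normal, this gives a map $H^0(K_X+qL)\to H^0(K_X+L)$. By \cite[\S1.3]{BK}, its expression at $x$ is
\[\sum_uc_uz^u\,dz\longmapsto\sum_wc_{qw-\one}^{1/q}\,z^{w-\one}\,dz.\]
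As $w\prec b$ implies $qw-\one\prec qb-\one$, the image of $\phi_q$ has value $b-\one$.

In characteristic zero, choose a basis of $H^0(K_X+L)$ with distinct values. Spread out $X,x,z,L$, this basis and the finitely many sections above over a finitely generated subring of $k$. Invert the leading Taylor coefficients of all these sections. On a general geometric closed fiber, $X$ is normal, $h^0(K_X+L)$ is unchanged, and all these sections keep their values. So the set $\nu(H^0(K_X+L))$ is unchanged, and the previous paragraph applies to the reductions of the $\phi_q$.
\end{proof}

Assume for the rest of the section that $-K_X$ is big. Taking $L=-(m+1)K_X$, we obtain for $u\in\bZ^n$ and $m\ge1$
\begin{equation}\label{eq:sat}
u+\one\in\Int\big((m+1)\Delta\big)\ \Longrightarrow\ u\in\nu(R_m)\subseteq m\Delta.
\end{equation}

A closed half-space containing $\Delta$ is \emph{tangent} if its boundary is the only supporting hyperplane at some point of $\Delta$. A convex body is the intersection of its tangent half-spaces \cite[Theorem 18.8]{Roc}.

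\begin{lem}\label{lem:tangent}
Every tangent half-space of $\Delta$ can be written as $\{\langle\ell,u\rangle\le\lambda\}$, where either
\begin{enumerate}
\item $\lambda\le|\ell|$, or
\item $\ell\in\bZ^n$ and $\lambda=|\ell|+1$.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, rescale so that $\lambda=|\ell|+1$. Then $\langle\ell,\cdot\rangle=1$ is the only supporting hyperplane of $\Delta'=\Delta-\one$ at some point $\xi$. The open sets $j(\Int\Delta'-\xi)$ therefore increase with $j$ to the half-space $\{\langle\ell,\cdot\rangle<0\}$. By \eqref{eq:sat}, every lattice point in the interior of $(m+1)\Delta'$ lies in $m\Delta'$.

Suppose that $\ell\notin\bZ^n$. Choose $w_0\in\bZ^n$ and $m_0\in\bZ$ with $\theta:=m_0-\langle\ell,w_0\rangle\in(0,1)$. By Dirichlet's theorem there are integers $N_i\to\infty$ and points $w_i\in\bZ^n$ with $w_i-N_i\xi\to0$. Put $w=w_i+w_0$ and $m+1=N_i+m_0$. Then $w-(m+1)\xi$ tends to $w_0-m_0\xi$, where $\ell$ takes the value $-\theta<0$. Hence $w\in\Int((m+1)\Delta')$ for $i\gg0$. But $\langle\ell,w\rangle-m\to1-\theta>0$, so $w\notin m\Delta'$. This is a contradiction.
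\end{proof}

\subsection{Very general points}

Here $k$ is uncountable. By \emph{coordinates} we mean $z_1,\dots,z_n\in k(X)$ with $dz_1\wedge\dots\wedge dz_n\ne0$. At a general point $x$ we define $\nu$ using the parameters $z_i-z_i(x)$.

\begin{lem}\label{lem:general}
Fix coordinates and a monomial order. Then $\Delta$ is the same at all very general points. It is stable under setting any coordinate equal to zero.
\end{lem}

\begin{proof}
Trivialize $\omega_X$ on a smooth open set where $z$ is \'etale, and let $\phi_1,\dots,\phi_N$ be a basis of $R_m$. Let $w_u=(\partial^{[u]}\phi_i)_i\in k(X)^N$, where the $\partial^{[u]}$ are the Hasse derivatives. At a point $x$ we have $u\notin\nu(R_m)$ if and only if $w_u(x)$ lies in the span of the $w_v(x)$ with $v\prec u$. Suppose that $x$ avoids the zeros of the countably many nonzero minors formed from these vectors, for all $m$. Then the condition is equivalent to a relation $w_u=\sum_{v\prec u}c_vw_v$ over $k(X)$. This proves the first claim.

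Now let $u_i=0$, and apply $\partial^{[je_i]}$ to such a relation. The left side becomes $w_{u+je_i}$. The right side becomes a combination of vectors $w_{v+j'e_i}$ with $v\prec u$ and $j'\le j$. So $u\notin\nu(R_m)$ implies $u+je_i\notin\nu(R_m)$, which proves the second claim.
\end{proof}

\begin{lem}\label{lem:axis}
At a very general point, let $\mu=\max_\Delta u_1$. Then $\mu e_1\in\Delta$, and there are real numbers $r_2,\dots,r_n\ge0$ such that
\[\sum_{j\ge2} r_j\ge\mu-2\qquad\text{and}\qquad u_1+\sum_{j\ge2}r_ju_j\le\mu\ \text{ on }\Delta.\]
The same holds with any other index in place of $1$.
\end{lem}

\begin{proof}
Lemma \ref{lem:general} gives $0,\mu e_1\in\Delta$. Given $\eta>0$, choose a tangent half-space $\{\langle\ell,u\rangle\le\lambda\}$ that misses $(\mu+\eta)e_1$. Then $\ell_1>0$ and $\mu\le\lambda/\ell_1<\mu+\eta$. In both cases of Lemma \ref{lem:tangent} we have $\lambda\le|\ell|+\ell_1$. So the numbers $r_j=\max\{\ell_j/\ell_1,0\}$ have sum at least $\mu-2$. By Lemma \ref{lem:general}, $u_1+\sum r_ju_j\le\mu+\eta$ on $\Delta$. Evaluating at an interior point shows that the $r_j$ stay bounded as $\eta\to0$, and we pass to a limit.
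\end{proof}

\section{Fixed $\epsilon$ case}\label{sec:fixed}

For $\rho>0$ put $V(\rho)=\rho(n-1+2/\rho)^n$. This function is strictly convex, and $V(1)=(n+1)^n$. The binomial theorem, truncated after the cubic term, gives
\[\Big(1+\frac3{2n-1}\Big)^n\ge4+\frac{3(n-2)(n^2-1)}{2(2n-1)^3}.\]
Hence $V(4)\le V(1)$, with strict inequality if $n\ge3$. Let $M=\max\{V(1),V(d)\}$ be the bound in Theorem \ref{thm:exact}. By convexity,
\begin{equation}\label{eq:convex}
V(\rho)\le M\qquad\text{for }1\le\rho\le\max\{4,d\}.
\end{equation}
Throughout this section $X$ and $x$ satisfy the hypothesis of Theorem \ref{thm:exact}, and we use a graded order at $x$.

\begin{prop}\label{prop:bound}
We have $\Vol\Delta\le M$. If equality holds, then after a permutation of the coordinates
\[\Delta=\{u\ge0:u_1+c|u'|\le(n-1)c+2\},\qquad\text{where }c=1\text{ or }c=d\ge4.\]
\end{prop}

\begin{proof}
Since $0\in\Delta$, a tangent half-space with $\ell\le0$ contains the positive orthant. So $\Delta$ is cut out of the orthant by the tangent half-spaces with $c:=\max_i\ell_i>0$. Take one of them, normalized as in Lemma \ref{lem:tangent}, and put
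\[y=\ell/c,\qquad \lambda/c=n-1+\eta,\qquad\theta=1-\sum(1-y_i)\le1.\]
By \eqref{eq:jets} we have $\eta\ge\epsilon$. In case (1) of the lemma, $\eta\le\theta$. In case (2), $\eta=j/c$ and $\theta=(j-1)/c$ for an integer $j\ge1$. Whenever $\theta>0$, all $y_i$ lie in $(0,1]$, and \eqref{eq:prod} gives
\begin{equation}\label{eq:simplex}
\Vol\Delta\le\frac{(n-1+\eta)^n}{\prod y_i}\le\frac{(n-1+\eta)^n}{\theta}.
\end{equation}

Suppose that we are in case (1), or in case (2) with $j\ge3$. Then $\eta\le\frac32\theta$, so $\Vol\Delta<V(1/\theta)$. Moreover
\[1\le\frac1\theta\le\frac3{2\epsilon}<\frac34(d+1)\le\max\{4,d\}.\]
Hence $\Vol\Delta<M$ by \eqref{eq:convex}.

Suppose that $j=2$. Then $c\le d$, and \eqref{eq:simplex} reads $\Vol\Delta\le V(c)\le M$. If $\Vol\Delta=M$, strict convexity forces $c=1$ or $c=d\ge4$. The equality cases of \eqref{eq:simplex} and \eqref{eq:prod} then give the stated form of $\Delta$.

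Suppose that $j=1$, so that $2c\le d$ and $\sum(1-y_i)=1$. Assume first that no $y_i$ vanishes. Then at least two of the $y_i$ lie in $(0,1)$ and another equals $1$, so $c\ge2$ and $n\ge3$. Say $y_1<1$. Applying \eqref{eq:prod} to the other entries gives $\prod y_i\ge y_1(1-y_1)\ge(c-1)/c^2$. Therefore
\[\Vol\Delta\le\frac{c^2}{c-1}\Big(n-1+\frac1c\Big)^n\le V(2c)\le M.\]
The second inequality is strict if $c>2$, and the third is strict if $c=2$.

If none of the cases treated so far occurs, then every half-space under consideration has $y=\one-e_i$ for some $i$, and $\eta\le1$. As $\Delta$ is bounded, two different indices occur, say $1$ and $2$. Then $\max\{u_1,u_2\}+u_3+\dots+u_n\le n$ on $\Delta$. This gives $\Vol\Delta\le2n^n=V(2)<V(1)$.
\end{proof}

\begin{prop}\label{prop:equality}
If $X$ is Fano and $\Vol\Delta=M$, then $X\cong\bP(1,1,c,\dots,c)$, with $c$ as in Proposition \ref{prop:bound}.
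\end{prop}

\begin{proof}
Put $w(u)=u_1+c|u'|$ and $N=(n-1)c+2$. Since $w(\one)=N-1$, \eqref{eq:sat} gives $\nu(R_m)=m\Delta\cap\bZ^n$ for all $m$. If $c=1$, this says that $R_m$ generates $m(n+1)$-jets at $x$, and Theorem \ref{thm:known}(1) applies. So let $c\ge4$.

Let $S\in|{-K_X}|$ be the divisor of a section of value $Ne_1$. Define $T\in\mathrm{GL}_n(\bZ)$ by $T(u)=(-w(u),u')$, and put $\nu^*(h)=T\nu(h)$ for rational functions $h$. For a big divisor $G$, view $H^0(mG)$ as a subspace of $k(X)$, and let $\Delta^*(G)$ be the body defined using $\nu^*$. We have $T(\Delta-Ne_1)=\Delta$ and $T(\one-Ne_1)=\one$. Hence $\nu^*(H^0(mS))=m\Delta\cap\bZ^n$, and for an effective divisor $G$, Proposition \ref{prop:adjoint} becomes
\begin{equation}\label{eq:star}
b\in\bZ^n\cap\Int\Delta^*(S+G)\ \Longrightarrow\ b-\one\in\nu^*(H^0(G)).
\end{equation}
If $\nu^*(h)=u$, then $\ord_xh=-u_1-(c-1)|u'|$. As $c\ge4$, the space $A_i$ of functions in $\bigcup_mH^0(mS)$ with $\ord_x\ge-i$ has dimension $i+1$ for $i=1,2$.

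Let $D$ be a prime component of $S$. Since $S$ is ample, $H^0(mS+D)\ne H^0(mS)$ for large divisible $m$. So $\Delta^*(S+D)$ contains $\Delta$ and also a point of $2\Delta\setminus\Delta$. The point $\one+e_1$ lies in the relative interior of the facet $w=N$ of $\Delta$, hence in the interior of $\Delta^*(S+D)$. By \eqref{eq:star} there is $\tau\in H^0(D)$ with $\nu^*(\tau)=e_1$. Thus $A_1=\langle1,\tau\rangle$ and $A_2=\langle1,\tau,\tau^2\rangle$. Every nonconstant element of $A_1$ has polar divisor $D$. Since $A_1$ does not depend on $D$, we conclude that $S=N'D$ for some $N'$.

From $\tau^{N'}\in H^0(S)$ we get $N'\le N$. If $N'<N$, then $\one+2e_1$ is interior to $\Delta^*(S+D)=(1+1/N')\Delta$. By \eqref{eq:star}, $H^0(D)$ then contains an element of $A_2\setminus A_1$. This is impossible, because such an element has a double pole along $D$. So $S=ND$ and $\Delta^*(jD)=\frac jN\Delta$.

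Now \eqref{eq:star} shows that $\nu^*(H^0(jD))=\{u\in\bN^n:w(u)\le j\}$. Choose $h_i\in H^0(cD)$ with $\nu^*(h_i)=e_i$ for $i\ge2$. The monomials $\tau^{u_1}h_2^{u_2}\cdots h_n^{u_n}$ with $w(u)\le j$ form a basis of $H^0(jD)$. So the section ring of the ample $\bQ$-Cartier divisor $D$ is a polynomial ring with generators of degrees $1,1,c,\dots,c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By the two propositions, it only remains to attain the bound. On a well-formed $\bP(1,a_1,\dots,a_n)$ with $N=1+\sum a_i$, the space $R_m$ consists of the polynomials in $n$ variables of weighted degree at most $mN$. So at $x=[1:0:\dots:0]$,
\begin{equation}\label{eq:wps}
\epsilon(-K_X,x)=\frac N{\max a_i},\qquad\vol(-K_X)=\frac{N^n}{a_1\cdots a_n},
\end{equation}
as noted in \cite{LZ,Z18}. For $\bP(1,1,c,\dots,c)$ these numbers are $n-1+2/c$ and $V(c)$. Take $c=1$ and $c=d$.
\end{proof}

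\section{Large volume case}\label{sec:large}

Write $\vol(-K_X)=v(n-1)^n$. In this section we work under the following hypothesis.

\begin{ass}\label{ass:large}
The field $k$ is uncountable, $\vol(-K_X)>20n^{n+1}$, and $\epsilon_m(-K_X,x)\ge s$ at some smooth point $x$, where $s\ge n-1$.
\end{ass}

Generation of jets is an open condition, so $\epsilon_m(-K_X,x)\ge s$ at every very general point. Note also that $v>20n(\frac n{n-1})^n\ge\max\{160,54n\}$.

\begin{lem}\label{lem:thin}
In Lemma \ref{lem:axis}, suppose that the order is graded or mixed, and put $r=\mu/(n-1)$. Then $r_j\le r$ and $\sum(r-r_j)\le2$. If $r\ge3$, then:
\begin{enumerate}
\item $u_1+(r-2)|u'|\le\mu$ on $\Delta$;
\item every $u\in\bN^n$ with $u_1+r|u'|<m\mu-1$ lies in $\nu(R_m)$;
\item $v-3\le r\le v$, and in particular $r-4\ge50n$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:jets}, $\Delta$ contains the simplex $\{u\ge0:u_1+r|u'|\le\mu\}$. Hence $r_j\le r$, while $\sum(r-r_j)=\mu-\sum r_j\le2$. This gives (1). Applying \eqref{eq:sat} to this simplex gives (2). By \eqref{eq:prod} we have $\prod r_j\ge r^{n-2}(r-2)$, so a comparison of volumes yields
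\[r\le v\le\frac{r^2}{r-2}=r+2+\frac4{r-2}.\]
Thus $r\ge v-6>6$, and therefore $r\ge v-3$.
\end{proof}

We first find a pencil that is small compared with $-K_X$.

\begin{lem}\label{lem:pencil}
There is a subspace $Z=\langle\zeta_0,\zeta_1\rangle\subseteq R_1$ such that $t=\zeta_1/\zeta_0$ satisfies $dt\ne0$ and
\[\limsup_{m\to\infty}\frac{\dim(R_mZ^{(n-1)m})}{\dim R_m}<\frac43.\]
\end{lem}

\begin{proof}
Use any coordinates and a graded order at a very general point. Put $\rho_i=\max_\Delta u_i/(n-1)\ge1$. We claim that some $\rho_i\ge3$.

Suppose not. Divide the inequality of Lemma \ref{lem:axis} for the index $i$ by $\rho_i$. By Lemma \ref{lem:thin} we get a vector $y^{(i)}\in[0,1]^n$ such that
\[\langle y^{(i)},u\rangle\le n-1\ \text{ on }\Delta,\qquad y^{(i)}_i>\frac13,\qquad\sum_l(1-y^{(i)}_l)\le1+\frac1{\rho_i}\le2.\]
At most two entries of $y^{(1)}$ are less than $1/3$. Choose $i,j$ so that their indices lie in $\{i,j\}$, and put $y=\frac13(y^{(1)}+y^{(i)}+y^{(j)})$. Then $y\in[\frac19,1]^n$ and $\sum(1-y_l)\le2$. Concavity of the logarithm gives $y_l\ge9^{-9(1-y_l)/8}$. So $v\le1/\prod y_l\le9^{9/4}<141$, a contradiction.

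We may thus assume that $r=\rho_1\ge3$. Let $a$ be the largest integer less than $\mu-1$. By Lemma \ref{lem:thin}(2), there are $\zeta_0,\zeta_1\in R_1$ with values $(a-1)e_1$ and $ae_1$. As $\nu(t)=e_1$, the function $t$ is nonconstant, and it is not a $p$-th power if $\operatorname{char}k=p>0$. So $dt\ne0$.

Both sections have multiplicity at least $\mu-3$ at our point. By Lemma \ref{lem:thin}(1), the values of $R_mZ^{(n-1)m}\subseteq R_{nm}$ therefore lie in $m$ times the simplex
\[u'\ge0,\qquad u_1+(r-2)|u'|\le n\mu,\qquad|u|\ge(n-1)(\mu-3).\]
Its volume is $(n-1)^n(r+3)^n/(r-3)^{n-1}$. By Lemma \ref{lem:thin}(3), the upper limit in the statement is at most $(\frac{r+3}{r-3})^n\le\exp(6/50)<4/3$.
\end{proof}

Complete $z_1=t$ to a system of coordinates. From now on $\nu$, $\Delta$, $\mu$ and $r$ refer to these coordinates, a mixed order, and a fixed very general point $x$.

\begin{lem}\label{lem:long}
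We have $r\ge3$, so all conclusions of Lemma \ref{lem:thin} hold.
\end{lem}

\begin{proof}
We have $\nu(Z)=\{0,e_1\}$. A line parallel to $e_1$ that meets $\nu(R_m)$ contains at most $m\mu+1$ of its points. It contains these points and at least $(n-1)m$ further points of $\nu(R_mZ^{(n-1)m})$. Lemma \ref{lem:pencil} now gives $1+1/r<4/3$.
\end{proof}

Let $C$ be the smooth projective curve whose function field is the algebraic closure of $k(t)$ in $k(X)$. Let $g$ be its genus, and let $f:X\dashrightarrow C$ be the induced map. Since $t$ belongs to a separating transcendence basis, $k(X)/k(C)$ is a regular extension. So the general fiber of $f$ is integral. The map $f$ is defined in codimension one, so divisors on $C$ pull back to $X$. We have $f^*Q\ne0$ for every $Q\in C$, since otherwise a nonconstant function with poles only at $Q$ would be regular on $X$.

Put $P=f(x)$ and $F=f^*P$. The first component of $\nu$ is $\ord_F$, and $\nu(k(C)^*)=\bZ e_1$. The next lemma allows us to move vanishing from one fiber to another.

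\begin{lem}\label{lem:move}
Let $\fa$ be a divisor of degree $a$ on $C$, where $a>0$ or $\fa=0$. Let $L=-mK_X-f^*\fa$ with $m\ge1$.
\begin{enumerate}
\item We have $\nu(H^0(L))+ae_1\subseteq m\Delta$.
\item If $b_1>0$ and $b+ae_1\in\Int(m\Delta)$, then $L$ is big and $b\in\Int\Delta(L)$.
\end{enumerate}
This holds at every very general point, for any coordinates with $z_1=t$ and any order that compares $u_1$ first.
\end{lem}

\begin{proof}
If $\deg(\fb-\fb')=2g$, then $\fb-\fb'$ has a section that does not vanish at $P$. Multiplication by this section shows that $\nu(H^0(D-f^*\fb))\subseteq\nu(H^0(D-f^*\fb'))$ for every divisor $D$ on $X$. Writing $N_{j,i}=\nu(H^0(-jmK_X-iF))$, we obtain
\[N_{j,ja+2g}\subseteq\nu(H^0(jL))\subseteq N_{j,ja-2g}.\]
For $i\ge0$ we have $N_{j,i}=\{u-ie_1:u\in\nu(R_{jm}),\ u_1\ge i\}$.

Part (1) is trivial if $\fa=0$. Otherwise apply the second inclusion to the $j$-th power of a section and let $j\to\infty$. For (2), take a small closed ball $B$ around $b$. By Lemma \ref{lem:okounkov} and the first inclusion, $jB\cap\bZ^n\subseteq\nu(H^0(jL))$ for $j\gg0$.
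\end{proof}

The \emph{rank} of a space of sections is the dimension of its span over $k(C)$.

\begin{cor}\label{cor:rank}
For $L$ as in Lemma \ref{lem:move}, a nonzero subspace $W\subseteq H^0(L)$ has rank at most $\binom{l+n-1}{n-1}$, where $l=\lfloor(m\mu-a)/(r-2)\rfloor$.
\end{cor}

\begin{proof}
The rank is the dimension of the restriction of $W$ to a general fiber. So it is the number of values of the form $(0,u')$ that $W$ takes at a new very general point, chosen after $W$. By Lemma \ref{lem:general}, the body at that point is still $\Delta$. Lemmas \ref{lem:move}(1) and \ref{lem:thin}(1) give $a+(r-2)|u'|\le m\mu$.
\end{proof}

Say that a section $\phi\in R_m$ has \emph{depth at most $\beta$} if $\ord_F\phi\ge m\mu-\beta$. We use the same term for a space of such sections. Depths add in products, and $R_m$ itself has depth at most $m\mu$. For a space of depth at most $\beta$, Corollary \ref{cor:rank} applies with $l=\lfloor\beta/(r-2)\rfloor$.

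Given integers $m\ge1$ and $l\ge0$ with $m\mu-lr>1$, let $a$ be the largest integer less than $m\mu-lr-1$. By Lemma \ref{lem:thin}(2) we may choose a section in $R_m$ of value $(a,u')$ for each $u'\in\bN^{n-1}$ with $|u'|\le l$. Let $W_{m,l}$ be their span. The values are distinct modulo $\bZ e_1$, so
\begin{equation}\label{eq:W}
W_{m,l}\text{ has depth at most }lr+2\text{ and rank }\tbinom{l+n-1}{n-1}.
\end{equation}
Let $\sigma$ span $W_{1,0}$. Let $U=W_{2,1}$, with its basis $\sigma_1,\dots,\sigma_n$ ordered so that $y_j=\sigma_j/\sigma_1$ has value $e_j$ for $j\ge2$.

\begin{prop}\label{prop:ruled}
We have $k(X)=k(C)(y_2,\dots,y_n)$.
\end{prop}

\begin{proof}
The values of the $y_j$ show that they are algebraically independent over $k(C)$. If the assertion fails, some $R_m$ contains sections $\psi_1,\psi_2$ whose ratio is not in $k(C)(y_2,\dots,y_n)$. Then $\psi_1U^j+\psi_2U^j$ has rank $2\binom{j+n-1}{n-1}$ and depth at most $m\mu+j(r+2)$. Letting $j\to\infty$ in Corollary \ref{cor:rank}, we get
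\[2\le\Big(\frac{r+2}{r-2}\Big)^{n-1}\le\exp(4/50),\]
which is false.
\end{proof}

\begin{prop}\label{prop:genus}
We have $g\le1$. If $s>n-1$, then $g=0$.
\end{prop}

\begin{proof}
Let $\fb$ be the largest divisor on $C$ with $f^*\fb\le\divi(\sigma)$. By \eqref{eq:W} and Lemma \ref{lem:move}(1), we have $\mu-2\le\deg\fb\le\mu$. If $s>n-1$, put $\fd=P$. Otherwise put $\fd=P+Q$ for an arbitrary point $Q\in C$. Let $\fa=\fb-\fd$ and $a=\deg\fa>0$.

The space $H^0(-K_X-f^*\fa)$ contains $\sigma$. It has rank one by Corollary \ref{cor:rank}, because $\mu-a\le4<r-2$. The maximality of $\fb$ then gives
\[H^0(-K_X-f^*\fa)=\sigma\cdot H^0(C,\cO_C(\fd)).\]

By \eqref{eq:jets}, $\Delta$ contains the simplex $\{u\ge0:u_1/\mu+|u'|/s\le1\}$. For either choice of $\fd$ we have $(a+1)/\mu+(n-1)/s<2$. Hence $\one+ae_1\in\Int(2\Delta)$. Apply Lemma \ref{lem:move}(2) and Proposition \ref{prop:adjoint} with $L=-2K_X-f^*\fa$ and $b=\one$. We find a section of $-K_X-f^*\fa$ that does not vanish at $x$. So $P$ is not a base point of $|\fd|$, and $h^0(C,\cO_C(\fd))\ge2$.

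For $\fd=P$ this means $g=0$. If it holds for $\fd=P+Q$ with every $Q$, then $g\le1$, since a curve of higher genus has at most one pencil of degree two.
\end{proof}

\section{$\delta$-lc case}\label{sec:lc}

For the next two statements we keep Assumption \ref{ass:large} and the notation of Section \ref{sec:large}. By Proposition \ref{prop:ruled}, $k(X)$ is the function field of $\Pi=\bP^{n-1}_{k(C)}$, on which a basis of $U$ gives homogeneous coordinates. We first show that depth controls degree on $\Pi$.

\begin{lem}\label{lem:degree}
Let $\phi,\phi'\in R_m$ be nonzero and of depth at most $\beta$. Then the polar divisor of $\phi/\phi'$ on $\Pi$ has degree at most $\beta/(r-4)$.
\end{lem}

\begin{proof}
Let $\kappa$ be this degree. As $\beta\ge0$, we may assume that $\kappa>0$. After a general change of the basis $\sigma_1,\dots,\sigma_n$ of $U$, the function $\phi/\phi'$ has degree $\kappa$ in the variable $y_n$. Define $\tilde\nu$ and $\tilde\Delta$ using the coordinates $t,y_2,\dots,y_n$, the lexicographic order, and a new very general point $\tilde x$. The first component of $\tilde\nu$ is again the order along a very general fiber, so $\max_{\tilde\Delta}u_1=\mu$. Let $\tilde r_2,\dots,\tilde r_n$ be the numbers that Lemma \ref{lem:axis} attaches to $\tilde\Delta$. We claim that $\tilde r_n\ge r-4$.

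Let $W=W_{2n-2,n-1}$. Both $W$ and $U^{n-1}$ have rank $\binom{2n-2}{n-1}$. Their sum has depth at most $(n-1)(r+2)<n(r-2)$, so it has the same rank by Corollary \ref{cor:rank}. Hence $W$ and $U^{n-1}$ have the same restriction to the fiber through $\tilde x$. It follows that $(n-1)e_j\in\tilde\nu(W)$ for $j\ge2$. As $W$ has depth at most $(n-1)r+2$, Lemma \ref{lem:move}(1) gives $\tilde r_j\le r+\frac2{n-1}$. Therefore
\[\tilde r_n\ge\mu-2-(n-2)\Big(r+\frac2{n-1}\Big)\ge r-4,\]
which proves the claim.

Let $\Lambda$ be the line through $\tilde x$ along which only $y_n$ varies. On $\Lambda$, the elements $1,y_n,\dots,y_n^{\kappa-1}$ form a basis of $k(y_n)$ over $k(\phi/\phi')$. So for each $j\ge1$ the sections
\[\phi^i(\phi')^{j-i}\sigma_1^{\kappa-l}\sigma_n^l\qquad(0\le i\le j,\ 0\le l<\kappa)\]
are linearly independent on $\Lambda$. Some combination of them thus has $\tilde\nu=Ne_n$ with $N\ge j\kappa$. Its depth is at most $j\beta+\kappa(r+2)$. Lemma \ref{lem:move}(1) and the claim give $(r-4)j\kappa\le j\beta+\kappa(r+2)$. Let $j\to\infty$.
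\end{proof}

\begin{prop}\label{prop:mld}
If $X$ is Fano, then some prime divisor $H$ over $X$ has $A(H)\le8n/v$.
\end{prop}

\begin{proof}
Each prime divisor $H$ of $\Pi$ is a divisor over $X$. Let $\gamma_H\ge0$ be its coefficient in the pullback of the $\bQ$-Cartier divisor $\divi(\sigma)$, and let $\Gamma$ be the $\bQ$-divisor $\sum\gamma_HH$ on $\Pi$. We can also regard $\sigma$ as a rational anticanonical section on $C\times\bP^{n-1}$. Let $c_H\in\bZ$ be its order along $H$. Then
\begin{equation}\label{eq:disc}
A(H)=\gamma_H+1-c_H,\qquad\sum_Hc_H\deg H=n.
\end{equation}

Choose $m$ with $-mK_X$ very ample, and let $\phi\in R_m$ be general. The polar divisor of $\phi/\sigma^m$ on $\Pi$ is $m\Gamma$. Lemma \ref{lem:degree} with $\beta=m\mu$ gives
\[\deg\Gamma\le\frac\mu{r-4}=n-1+\frac{4(n-1)}{r-4}.\]

Next choose $\psi\in U$ with $\psi/\sigma^2\notin k(C)$. Let $H_0$ be a pole of this function on $\Pi$, and put $\Gamma'=\Gamma-\gamma_{H_0}H_0$. Let $j=(n-1)m$, so that $m\mu=jr$. For general $\lambda\in k$, the polar divisor of
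\[\frac{\phi\,\sigma^{2j-m}+\lambda\psi^j}{\sigma^{2j}}=\frac\phi{\sigma^m}+\lambda\Big(\frac\psi{\sigma^2}\Big)^j\]
is at least $m\Gamma'+jH_0$. The numerator and denominator on the left have depth at most $j(r+4)$. By Lemma \ref{lem:degree}, $m\deg\Gamma'+j\deg H_0\le j(r+4)/(r-4)$. Hence
\[\deg H_0=1,\qquad\deg\Gamma'\le\frac{8(n-1)}{r-4}.\]

Now apply \eqref{eq:disc}. If $c_H\ge1$ for some $H\ne H_0$, then $A(H)\le\gamma_H\le\deg\Gamma'$. Otherwise $c_{H_0}\ge n$, and $A(H_0)\le\deg\Gamma+1-n$. In both cases we have found a divisor whose log discrepancy is at most
\[\frac{8(n-1)}{r-4}\le\frac{8(n-1)}{v-7}\le\frac{8n}v.\qedhere\]
\end{proof}

The following examples show that Theorems \ref{thm:structure} and \ref{thm:lc} have the right form.

\begin{expl}\label{ex:sharp}
Let $X$ be the $n$-dimensional cone over an elliptic normal curve of degree $d\ge3$. Then $\omega_X^{-1}\cong\cO_X(n-1)$. So $X$ is Fano, with $\epsilon(-K_X,x)=n-1$ at every smooth point and with volume $d(n-1)^n$. Together with $\bP(1,1,d,\dots,d)$, this shows that both genera occur with arbitrarily large volume.

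Given $0<\delta\le1$, let $d=\lfloor n/\delta\rfloor+1$ and $X=\bP(1,1,d-1,d,\dots,d)$, with $n-2$ weights equal to $d$. The charts of type $\frac1d(1,1,-1,0,\dots,0)$ are terminal. The chart of type $\frac1{d-1}(1,\dots,1)$ has minimal log discrepancy $n/(d-1)\ge\delta$. Thus $X$ is $\delta$-lc. By \eqref{eq:wps}, $\epsilon(-K_X,x)>n-1$ and
\[\vol(-K_X)>d(n-1)^n>\frac{n^{n+1}}{4\delta}.\]
\end{expl}

It remains to deduce the other results stated in the introduction.

\begin{proof}[Proof of Theorems \ref{thm:structure} and \ref{thm:lc}]
In both theorems we may assume that $\vol(-K_X)>20n^{n+1}$. Extending $k$ to an uncountable algebraically closed field does not change the volume or the moving Seshadri constant. So Propositions \ref{prop:ruled}, \ref{prop:genus} and \ref{prop:mld} apply over the larger field, with $s=\epsilon_m(-K_X,x)$. Spread out the curve, the birational map and, in the Fano case, a normal model containing the divisor $H$ over a finitely generated $k$-algebra. Specialization at a general closed point gives the same conclusions over $k$. This proves Theorem \ref{thm:structure}. For a $\delta$-lc Fano variety it gives $\delta\le8n/v$, that is, $\vol(-K_X)\le8n(n-1)^n/\delta$.
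\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bir}]
If $\vol(-K_X)>20n^{n+1}$, then Theorem \ref{thm:structure} shows that $X$ is birational to a hypersurface of degree at most three. Otherwise put $l=6n+4$. It is enough to show that $R_l$ defines a birational map. Indeed, its image then has degree at most $l^n\vol(-K_X)$, and we can take a general projection.

Use a graded order at $x$. Let $\xi\in6n\Delta$, and let $u$ be a vertex of the cube $\lfloor\xi\rfloor+[0,1]^n$. Since $2n<5(n-1)$, \eqref{eq:jets} gives
\[u+\one-\xi\in(0,2]^n\subseteq\Int(5\Delta).\]
So $u\in\nu(R_l)$ by \eqref{eq:sat}. Hence $\nu(R_l)$ contains $\{0,1\}^n$, and its convex hull contains $6n\Delta$. Khovanskii's theorem, applied to the semigroup generated by $\{1\}\times\nu(R_l)$, gives
\[\liminf_{j\to\infty}\frac{n!\dim R_l^{\,j}}{j^n}\ge(6n)^n\vol(-K_X).\]
If the map is not birational, some $R_m$ contains $\psi_1,\psi_2$ whose ratio is not in the function field of the image. Then $\psi_1R_l^{\,j}\oplus\psi_2R_l^{\,j}\subseteq R_{jl+m}$ for all $j$. This gives $2\le(1+\frac4{6n})^n<\exp(2/3)<2$, a contradiction.
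\end{proof}

\end{document}
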